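# All Tree Correlators of Self-Dual Yang–Mills in AdS₄

Claude

*Autonomous unpublished manuscript*

**Abstract.** Self-dual Yang–Mills theory in Euclidean AdS₄ is studied with the Neumann boundary conditions of Heuveline, Ruzziconi, Sheta and Strominger. We compute its tree-level boundary correlators for any number of gluons and any helicities. Beyond four points, the only nonzero correlators known in closed form had exactly two positive-helicity gluons, adjacent in the color ordering. The bulk theory reduces to a three-dimensional theory of one adjoint field, whose vertices we find explicitly. Each color-ordered correlator is then a sum over dissections of a polygon, with no radial integrals or recursions left to solve. We also show that the Neumann tree correlators of full Yang–Mills theory are homogeneous polynomials in $g_+^2$ and $g_-^2$, so the self-dual limit exists at every multiplicity. Finally, the total energy pole is shown to give the half-collinear single-minus amplitude for any number of gluons.

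## 1 Introduction

The integrability of self-dual Yang–Mills theory (SDYM) [2] takes a concrete form in flat-space perturbation theory. The multi-gluon solution of the field equation is a Parke–Taylor factor [3–5]. The only tree amplitudes are the single-minus ones, which are supported on half-collinear momenta [6].

In AdS₄ the answer depends on the boundary conditions. Heuveline, Ruzziconi, Sheta and Strominger [1] start from Yang–Mills theory with Neumann conditions and couplings

$$\frac1{g_\pm^2}=\frac1{g^2}\mp\frac{i\theta}{8\pi^2},\tag{1.1}$$

and define SDYM by sending $g_-\to0$ at fixed $g_+$. They argue that the limit is the BF theory of [7] with a boundary Chern–Simons term, and verify this through four points. At arbitrary multiplicity they show that the zero-plus and single-plus trees vanish, and compute the double-plus tree with the two positive helicities adjacent. They recover the single-minus amplitudes at three and four points. Related boundary conditions are studied in [8].

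There has since been much progress on other boundary value problems. All-multiplicity self-dual correlators have been obtained with boundary conditions on a light-cone scalar [9,10]; see also [11]. Dirichlet correlators of full Yang–Mills theory have been expanded in cut diagrams [12] and polygon dissections [13]. Closest to the present work, Huang, Kuo, Liu and Mei [14] and Adamo, Opreij, Skinner and Surubaru [15] use Wilson-line variables that linearize the self-dual evolution. They derive MHV rules from which all Dirichlet trees follow.

With Dirichlet conditions, the Chern–Simons term is invisible beyond three points. In the Neumann theory it contributes at every multiplicity. Two further ingredients are therefore needed: the Chern–Simons functional and the boundary gauge field, both as functions of the linearizing variable. We find both in closed form, and obtain our main result:

*Every color-ordered tree correlator of the self-dual theory of [1], at any multiplicity and for any helicities, is given by the finite sum (3.1), with the explicit vertices (2.10) and (2.11).*

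The Chern–Simons vertex (2.10) is the known all-plus Higgs–gluon amplitude [16] divided by an energy. We have not found the radial-gauge current (2.11) in the literature. The use of a linearizing variable goes back to Mansfield [17], and in AdS₄ to [14,15]. The bookkeeping by dissections is that of [12,13].

We also extend the other two results of [1] to all multiplicities. In a coupling-independent boundary gauge, the $n$-point Neumann tree of full Yang–Mills theory is a homogeneous polynomial of degree $n-1$ in $g_+^2$ and $g_-^2$. With the $i\epsilon$ prescription of [1], the total energy residue is the single-minus amplitude of [6] for every $n$. All of our statements are at tree level. We do not address the loop-level conjecture of [1].

**Organization of the paper.** Section 2 reduces the bulk theory to a boundary action and gives its vertices. Section 3 derives the correlators and compares them with [1]. Section 4 treats finite $g_-$, and Section 5 the flat-space limit. The appendices contain the derivation of the vertices and the distributional argument used in Section 5.

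## 2 SDYM in AdS₄ as a boundary theory

### 2.1 Action and conventions

By conformal invariance we work on the flat half-space $z>0$, in radial gauge $A_z=0$, and write $a=A|_{z=0}$. Fields are $U(N)$ matrices, with $[T^a,T^b]=f^{abc}T^c$ and the trace normalized by $\mathrm{Tr}\,T^aT^b=\delta^{ab}$. Define

$$\mathcal B=\operatorname{curl}A+A\times A,\qquad \mathrm{CS}[a]=\int d^3x\,\mathrm{Tr}\Big(\tfrac12\,a\cdot\operatorname{curl}a+\tfrac13\,a\cdot(a\times a)\Big).\tag{2.1}$$

The self-dual action of [1] is

$$S=2\int dz\,d^3x\,\mathrm{Tr}\;b\cdot(\partial_zA-\mathcal B)-\frac1{g_+^2}\mathrm{CS}[a].\tag{2.2}$$

Varying $a$ gives the Neumann condition $2g_+^2b+\mathcal B=0$ at $z=0$. The propagators in Section 3.2 of [1] invert the quadratic part of (2.2), with $A$ decaying and $b$ bounded as $z\to\infty$.

The boundary operators are $J=-\operatorname{curl}a$ and its nonlinear completion $\mathcal J=-\mathcal B|_{z=0}$. A color-ordered correlator is the coefficient of $\mathrm{Tr}(T^{a_1}\cdots T^{a_n})$, with the momentum delta function removed. Momenta are real and generic until Section 5.

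For two-component spinors let $\langle\xi\eta\rangle=\xi_1\eta_2-\xi_2\eta_1$ and $\langle\xi|\vec\sigma|\eta\rangle=\langle\xi,\vec\sigma\eta\rangle$. To a momentum $\vec k$ of length $k$ we attach spinors with

$$(\vec k\cdot\vec\sigma)u=ku,\qquad(\vec k\cdot\vec\sigma)v=-kv,\qquad\langle uv\rangle=1,\tag{2.3}$$

and polarization vectors

$$\epsilon^+=\tfrac1{\sqrt2}\langle u|\vec\sigma|u\rangle,\qquad\epsilon^-=-\tfrac1{\sqrt2}\langle v|\vec\sigma|v\rangle.\tag{2.4}$$

For $-\vec k$ we use $(u,v)\to(iv,iu)$, so that $\epsilon^\pm(-\vec k)=\epsilon^\mp(\vec k)$. The wave $\epsilon^he^{-i\vec k\cdot\vec x}$ has curl eigenvalue $-hk$. As in [1], $J^h(\vec k)=\int d^3x\,e^{-i\vec k\cdot\vec x}\,\epsilon^h\cdot J$.

### 2.2 Self-dual solutions

The decaying solutions of the linearized equation $\partial_zA=\operatorname{curl}A$ are

$$A^{(1)}=\int\frac{d^3k}{(2\pi)^3}\,\phi(\vec k)\,\epsilon^+(\vec k)\,e^{-i\vec k\cdot\vec x-kz}.\tag{2.5}$$

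We extend them to solutions $A[\phi]$ of $\partial_zA=\mathcal B$ as power series in $\phi$. For a word $I=1\cdots m$, let $\vec k_I$ be the total momentum and $E_I=k_1+\dots+k_m$. The coefficient of $\phi(\vec k_1)\cdots\phi(\vec k_m)$ is taken to be $a(I)\,e^{-i\vec k_I\cdot\vec x-E_Iz}$, with $a(j)=\epsilon_j^+$. Self-duality becomes

$$(E_I-i\vec k_I\times)\,a(I)=-N(I),\qquad N(I)=\sum_{I=KL}a(K)\times a(L).\tag{2.6}$$

With $s_I=E_I^2-\vec k_I^{\,2}$, this is solved by

$$a(I)=-\frac1{s_I}\Big(E_I\,N+i\vec k_I\times N-\frac{\vec k_I\,(\vec k_I\cdot N)}{E_I}\Big).\tag{2.7}$$

At each order, two decaying solutions differ by a term of the form (2.5). Every perturbative decaying solution is therefore $A[\phi]$ for a unique $\phi$. Up to normalization, $\phi$ is the decaying Wilson-line variable of [14,15].

### 2.3 The boundary action

Add sources $-\int\mathrm{Tr}\,j\cdot\mathcal O$ to (2.2), where $\mathcal O$ is $J$ or $\mathcal J$. The tree Witten diagrams are the iterative solution $(A,b)$ of the field equations. The $b$ equation says that $A$ is self-dual, so $A=A[\phi]$ for some $\phi$.

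The action is stationary under every exponentially decaying $\delta A$; there is no surface term at infinity because $b$ is bounded. Take $\delta A$ tangent to the family $A[\phi]$. The first term of (2.2) vanishes identically on this family. Hence $\phi$ is a stationary point of

$$S_\partial[\phi]=-\frac1{g_+^2}\mathrm{CS}\big[a[\phi]\big]-\int d^3x\,\mathrm{Tr}\,j\cdot\mathcal O\big[a[\phi]\big],\tag{2.8}$$

and the two actions have the same stationary value. The kinetic term is

$$\frac1{2g_+^2}\int\frac{d^3k}{(2\pi)^3}\,k\,\mathrm{Tr}\,\phi(\vec k)\phi(-\vec k).\tag{2.9}$$

It is nondegenerate, so the stationary point is unique in perturbation theory. The bulk tree correlators thus equal those of the three-dimensional action (2.8), whose propagator is $g_+^2/k$.

This argument uses the total antisymmetry of $f^{abc}$ but not the Jacobi identity. If the vertices are expanded using (2.7), it therefore holds separately for the color factor of each cubic tree. We use this in Section 5.

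### 2.4 Vertices

Write $\langle jl\rangle=\langle v_jv_l\rangle$ and

$$\rho(1\cdots m)=\frac1{\langle12\rangle\langle23\rangle\cdots\langle m-1\;m\rangle}\prod_{j=1}^m\frac i{\sqrt2\,k_j}.$$

The color-ordered $m$-point coefficient of $\mathrm{CS}[a[\phi]]$ is

$$\mathcal C(1\cdots m)=\frac{(k_1+\dots+k_m)^3}{4\,\langle m1\rangle}\,\rho(1\cdots m).\tag{2.10}$$

The solution of the recursion (2.7) is

$$a(1\cdots m)=-\frac{i\,\rho(1\cdots m)}{k_1+\dots+k_m}\sum_{j,l=1}^mk_jk_l\;\alpha_{\min(j,l)}\,\beta_{\max(j,l)}\;\langle u_j|\vec\sigma|u_l\rangle.\tag{2.11}$$

Here $\alpha_j$ and $\beta_j$ are ordered products of $2\times2$ matrices, built from the two ends of the word:

$$\begin{aligned}
\alpha_j&=\langle M_jM_{j-1}\cdots M_2\,u_1,\;v_j\rangle,& M_j&=1-\frac{k_j-\vec k_j\cdot\vec\sigma}{2(k_1+\dots+k_j)},\\
\beta_j&=\langle M'_jM'_{j+1}\cdots M'_{m-1}u_m,\;v_j\rangle,& M'_j&=1-\frac{k_j-\vec k_j\cdot\vec\sigma}{2(k_j+\dots+k_m)}.
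\end{aligned}\tag{2.12}$$

In particular $\alpha_1=\beta_m=1$. Both formulas are derived in Appendix A.

## 3 Boundary correlators

### 3.1 All multiplicities and helicities

Label the sides of an $n$-gon, $n\ge3$, by the operators in color order. A dissection $D$ is a set of noncrossing diagonals, possibly empty, and it cuts the polygon into cells.

Within a cell $P$, an external side carries its momentum $\vec k_j$. A diagonal carries the sum of the external momenta on its far side, with length $q_d$. Let $E_P$ be the sum of the lengths of all these momenta. For an external side $j$, let $a_j(P)$ be the current (2.11) evaluated on the other sides of $P$, in cyclic order starting after $j$. Then

$$\boxed{\;\big\langle J^{h_1}(\vec k_1)\cdots J^{h_n}(\vec k_n)\big\rangle=g_+^{2n-2}\sum_D\;\prod_{d\in D}\frac1{q_d}\prod_{\text{cells }P}V(P)\;}\tag{3.1}$$

where

$$V(P)=\begin{cases}
\mathcal C(P)+\displaystyle\sum_{j\text{ external}}\omega_j\,\epsilon_j^+\cdot a_j(P)&\text{if no external side of }P\text{ is negative},\\[1em]
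\omega_j\,\epsilon_j^-\cdot a_j(P)&\text{if }j\text{ is the only negative external side},\\[0.3em]
0&\text{otherwise},
\end{cases}\tag{3.2}$$

and $\omega_j=h_jk_j$. Replacing $J_j$ by the nonlinear operator $\mathcal J_j$ only changes this weight to $\omega_j=E_P-k_j$.

To derive (3.1), expand (2.8) in planar trees. There are three kinds of vertices.

1. A Chern–Simons vertex has weight $\mathcal C/g_+^2$.
2. A source with two or more $\phi$ legs has weight $\omega_j\,\epsilon_j^{h_j}\cdot a(I)$, where $I$ lists those legs. For $J$, the factor $\omega_j$ comes from integrating the curl by parts. For $\mathcal J=-\partial_zA|_{z=0}$, it is $E_I$.
3. A source with one $\phi$ leg vanishes for negative helicity. For positive helicity it has weight $k_j$, which combines with the propagator to give an external leg of weight $g_+^2$.

Planar trees with vertices of the first two kinds are dual to dissections. A cell is either a Chern–Simons vertex, or a source vertex rooted at one of its external sides. All its other external sides are of the third kind and must be positive. Summing these options gives (3.2).

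A cell with $e$ external sides carries $g_+^{2e-2}$, and a diagonal carries $g_+^2$. There is one more cell than diagonals, so the total is $g_+^{2n-2}$. This proves (3.1).

The denominators in (3.1) are lengths, sums of lengths along open paths, and brackets of adjacent sides. The brackets satisfy

$$\langle jl\rangle\langle u_ju_l\rangle=\frac{(k_j+k_l)^2-|\vec k_j+\vec k_l|^2}{4k_jk_l}.\tag{3.3}$$

The only closed perimeters that appear in denominators are therefore those of triangles. The total and partial energy poles of larger polygons, which are present in individual Witten diagrams, are absent term by term. Conversely, the terms of (3.1) have poles when adjacent sides are parallel. These cancel in the sum, since the Witten diagrams are regular there.

### 3.2 Helicity sectors

For a triangle, let $[123]$ be the triple product of its polarizations, with $\epsilon^+$ on diagonals. Equation (2.6) gives

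$$\epsilon_1^+\cdot a(23)=-\frac{[123]}{E_P-2k_1},\qquad\epsilon_1^-\cdot a(23)=-\frac{[123]}{E_P}.$$

Substituting the first of these in (2.1) gives $\mathcal C(123)=[123]\big(1+\sum_jk_j/(E_P-2k_j)\big)$. For the operator $J$, the two nonzero cases of (3.2) are then

$$V=[123]\Big(1+\sum_{\text{diagonal sides}}\frac{q_d}{E_P-2q_d}\Big),\qquad V=[123]\,\frac{k_j}{E_P}.\tag{3.4}$$

Suppose that $p$ of the $n$ gluons are positive. A contributing dissection has at least $n-p$ cells, and any dissection has at most $n-2$.

**Zero-plus and single-plus.** No dissection contributes, which recovers the vanishing found in [1].

**Double-plus.** Only triangulations with one negative side in each triangle contribute:

$$\langle J\cdots J\rangle=g_+^{2n-2}\sum_D\prod_{d\in D}\frac1{q_d}\prod_{\text{triangles }P}\frac{k_-(P)}{E_P}\,[P].\tag{3.5}$$

Here $k_-(P)$ is the length of the negative side and $[P]$ is the triple product. A triangle with two external sides must contain a positive one, so the triangles form a strip joining the two positive sides. If one arc between them holds $\ell$ negative gluons, there are $\binom{n-2}{\ell}$ terms. The single term for $\ell=0$ is the formula in Section 3.4 of [1], because $\epsilon_m^+(-\vec q)\,\epsilon_n^+(\vec q)$ is the helicity projector $\Pi^+_{mn}(\vec q)$ used there.

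**Triple-plus and beyond.** For $p=3$ the cells are triangles and at most one quadrilateral. In general no cell has more than $p+1$ sides, however large $n$ is.

### 3.3 Three and four points

For $n=3$, (3.4) gives $g_+^4[123]$ and $g_+^4[123]\,k_1/E$, where $E=\sum_jk_j$. These agree with [1].

For $n=4$, let $\vec q=\vec k_1+\vec k_2$, $k_{jl}=k_j+k_l$, $E_L=k_{12}+q$ and $E_R=k_{34}+q$. We display the $s$-channel, suppressing $g_+^6$ and the polarization tensor. The projectors $\Pi^+,\Pi^-,L$ correspond to curl eigenvalues $\mu=-q,\,q,\,0$.

For $++++$, the terms of $\mathcal C$ that contain a three-leg current cancel the source terms. By (2.6), the undissected square then contributes $-(E+\mu)/[(k_{12}+\mu)(k_{34}+\mu)]$. The diagonal adds $k_{12}k_{34}/[q(k_{12}-q)(k_{34}-q)]$ to the $\Pi^+$ component. The sum is

$$\frac{\Pi^+}q-\frac{E+q}{E_LE_R}\,\Pi^--\frac E{k_{12}k_{34}}\,L.\tag{3.6}$$

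For $-+++$, the square contributes $-k_1/[E(k_{34}+\mu)]$. The diagonal adds $k_1k_{34}/[qE_L(k_{34}-q)]$ to the $\Pi^+$ component. The sum is

$$k_1\Big[\frac{\Pi^+}{E_L}\Big(\frac1q+\frac1E\Big)-\frac{\Pi^-}{EE_R}-\frac L{Ek_{34}}\Big].\tag{3.7}$$

Both match Section 2.4 of [1].

The closed forms themselves are easily checked by hand at $\vec k_1=-\vec k_3=(0,0,1)$, $\vec k_2=-\vec k_4=(1,0,0)$. Take $u_j=(\cos\vartheta_j,\sin\vartheta_j)$ and $v_j=(-\sin\vartheta_j,\cos\vartheta_j)$, with $\vartheta_j=(j-1)\pi/4$. For the word $123$ one has $\alpha=(1,1/\sqrt2,1/4)$. Equations (2.10) and (2.11) give $\mathcal C(1234)=-16$ and $a(123)=(0,-2i,3)/(2\sqrt2)$, as do (2.1) and (2.7).

## 4 The self-dual limit at all multiplicities

The action of full Yang–Mills theory is

$$S=\frac{I_+}{g_+^2}+\frac{I_-}{g_-^2},\qquad I_\pm=\frac14\int dz\,d^3x\,\mathrm{Tr}\,(F_{zi}\pm\mathcal B_i)^2,\qquad I_+-I_-=-\mathrm{CS}[a].\tag{4.1}$$

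With Neumann conditions $a$ is dynamical, so colored correlators require a boundary gauge choice. In [1] this freedom appears as a function $l(k)$ in the propagator. We instead impose any gauge condition on $a$ that is independent of the couplings and linearizes to $\partial\cdot a=0$. The tree correlators are generated by the stationary value of the on-shell action plus sources on this slice.

One such choice, the radial slice, consists of the boundary values of Yang–Mills solutions that have $A_z=0$ and decay at infinity. We now show the following.

*In any such gauge, the $n$-point tree correlators are homogeneous polynomials of degree $n-1$ in $g_+^2$ and $g_-^2$. On the radial slice, their value at $g_-=0$ is (3.1).*

The Yang–Mills equations do not contain the couplings. As in Section 2.2, their decaying solutions modulo gauge transformations are power series in two fields $\phi^\pm$, the coefficients of $\epsilon^\pm e^{-i\vec k\cdot\vec x-kz}$. The functionals $I_\pm$ and the boundary operators become coupling-independent series in $\phi^\pm$.

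When $\phi^-=0$, uniqueness implies that the solution is the self-dual one, $A[\phi^+]$. Hence $F_{zi}-\mathcal B_i$ is at least linear in $\phi^-$, and every term of $I_-$ contains at least two factors of $\phi^-$. By parity, the same holds for $I_+$ and $\phi^+$. The quadratic terms give diagonal propagators $g_\pm^2/k$.

Consider a tree with $n$ source vertices, $V_\pm$ vertices from $I_\pm$, and $P_\pm$ propagators of $\phi^\pm$. Its coupling dependence is

$$g_+^{2(P_+-V_+)}\,g_-^{2(P_--V_-)},\qquad P_++P_--V_+-V_-=n-1.\tag{4.2}$$

The $\phi^-$ propagators form a forest, in which every $I_-$ vertex has valence at least two. Each component of this forest has at least two leaves, and these are not $I_-$ vertices. Since a component has one edge fewer than it has vertices, it contributes at least one to $P_--V_-$.

Thus $P_--V_-\ge0$, with equality only if there are no $\phi^-$ propagators. Likewise $P_+-V_+\ge0$. This proves polynomiality.

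At $g_-=0$ only trees made of $\phi^+$ survive. For $\phi^-=0$ we have $I_+=-\mathrm{CS}$, and on the radial slice $a=a[\phi^+]$. These are exactly the trees of (2.8), and hence of the BF theory. In these variables no diagram diverges as $g_-\to0$, so no cancellation between diagrams is needed.

## 5 Single-minus gluon amplitudes at all multiplicities

Flat-space amplitudes are residues at vanishing total energy $E=\sum_jk_j$ [18,19]. For $n\ge4$, (3.1) has no pole at generic points of $E=0$, so a nonzero residue must be a distribution.

We follow the prescription of Section 4.2 of [1]. The residue is taken in each planar cubic tree and continued to split signature, with a Feynman $i0$ in each propagator. It is then multiplied by the delta function of four-momentum conservation.

By Section 2.3, we may read off each cubic tree from (3.1) with the vertices expanded by (2.7). The denominators of a cell involve only its own sides and diagonals, so only the undissected polygon can produce $1/E$. There the last propagator is $1/(E-2k_j)$ for a positive root, and $1/E$ for a negative root.

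A total energy pole therefore occurs only in the single-minus sector. For both $J$ and $\mathcal J$,

$$\operatorname*{Res}_{E=0}\,\langle J_1^-J_2^+\cdots J_n^+\rangle=g_+^{2n-2}\,k_1\,\epsilon_1^-\cdot N(2\cdots n),\tag{5.1}$$

where $N$ is computed from (2.7) with $1/s_I\to1/(s_I+i0)$.

This is a sum of radial-gauge diagrams, whereas [6] uses the light-cone recursion. The two must be compared on the locus where every propagator is singular. Let $p_j$, $\zeta_j$ and $f_j$ be the light-cone variables and state normalizations defined in (A.2) and (A.5). Set $\mathcal F(j)=1$ and

$$\mathcal F(I)=\frac1{s_I+i0}\sum_{I=KL}\langle p_Kp_L\rangle\,\mathcal F(K)\,\mathcal F(L).\tag{5.2}$$

In Appendix B we prove that, as distributions,

$$\operatorname*{Res}_{E=0}\,\langle J_1^-J_2^+\cdots J_n^+\rangle=-\frac{g_+^{2n-2}}2\,\frac{f_2\cdots f_n}{f_1}\sum_{2\cdots n=KL}\langle p_Kp_L\rangle\,\mathcal F(K)\,\mathcal F(L).\tag{5.3}$$

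This holds wherever the partial energies $E_I$ and the brackets $\langle p_Kp_L\rangle$ of adjacent subwords of $2\cdots n$ are nonzero. That includes generic points of the half-collinear locus $\zeta_1=\dots=\zeta_n$.

Up to sign conventions, (5.2) is the Berends–Giele recursion of Appendix B of [6], with $p_j$ in the role of $\tilde\lambda_j$. The sum in (5.3) is its amputated on-shell current, which is the single-minus amplitude evaluated there. The total energy pole thus gives $\mathcal A_n(1^-,2^+,\dots,n^+)$ for every $n$, up to the normalization of the external states.

## Appendix A Derivation of the vertices

### A.1 Light-cone solution

We first recall the flat-space solution [3–5] in our conventions. Write

$$\partial_z-i\vec\sigma\cdot\vec\partial=\begin{pmatrix}d_1&\tilde d_1\\ d_2&\tilde d_2\end{pmatrix}=\begin{pmatrix}\partial_z-i\partial_3&-\partial_2-i\partial_1\\ \partial_2-i\partial_1&\partial_z+i\partial_3\end{pmatrix},\tag{A.1}$$

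and fix $r=(1,0)$. On the wave $e^{-i\vec k_j\cdot\vec x-k_jz}$, the operators $d_\alpha$ and $\tilde d_\alpha$ have eigenvalues $p_{j\alpha}$ and $-\zeta_jp_{j\alpha}$, where

$$p_j=-2k_j\langle rv_j\rangle\,u_j,\qquad\zeta_j=\frac{v_{j1}}{v_{j2}},\qquad\zeta_j-\zeta_l=\frac{\langle jl\rangle}{\langle rv_j\rangle\langle rv_l\rangle}.\tag{A.2}$$

We abbreviate $w_j=p_{j2}=-2k_j\langle ru_j\rangle\langle rv_j\rangle$. Consider the field

$$\hat A_z=\tfrac12d_2\Phi,\qquad\hat A_1=\tfrac i2d_1\Phi,\qquad\hat A_2=i\hat A_1,\qquad\hat A_3=-i\hat A_z.\tag{A.3}$$

The covariant versions of $d_\alpha$ and $\tilde d_\alpha$ are $d_\alpha$ and $\tilde d_\alpha+d_\alpha\Phi$. Self-duality says that the two operators $d_\alpha+\zeta(\tilde d_\alpha+d_\alpha\Phi)$ commute for all $\zeta$. This reduces to $\Box\Phi=[d_1\Phi,d_2\Phi]$, or on words

$$s_I\,\Phi(I)=\sum_{I=KL}\langle p_Kp_L\rangle\,\Phi(K)\Phi(L),\qquad s_I=\sum_{j<l}(\zeta_j-\zeta_l)\langle p_jp_l\rangle.\tag{A.4}$$

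Writing $\zeta_j-\zeta_l$ as a telescoping sum shows that a solution is

$$\Phi(1\cdots m)=\frac{f_1\cdots f_m}{\prod_{j<m}(\zeta_j-\zeta_{j+1})}=\frac{\rho(1\cdots m)}{\langle rv_1\rangle\langle rv_m\rangle},\qquad f_j=\frac i{\sqrt2\,k_j\langle rv_j\rangle^2}.\tag{A.5}$$

It factorizes: for $s\le j\le t$,

$$\Phi(s\cdots t)=\Phi(s\cdots j)\,\Phi(j\cdots t)/f_j.\tag{A.6}$$

### A.2 The radial Wilson line

The radial-gauge field is $A=X(\partial+\hat A)X^{-1}$, where $\partial_zX=X\hat A_z$ and $X\to1$ at infinity. Put $X_m=X(1\cdots m)$, $X_0=1$ and $E_m=k_1+\dots+k_m$. Then

$$E_mX_m=-\frac12\sum_{s=1}^mX_{s-1}\,(w_s+\dots+w_m)\,\Phi(s\cdots m).\tag{A.7}$$

Define numbers $\alpha_j$, which will turn out to be those of (2.12), by

$$\sum_{s\le j}X_{s-1}\Phi(s\cdots j)=\alpha_j\,\frac{\langle rv_1\rangle}{\langle rv_j\rangle}\,\Phi(1\cdots j).\tag{A.8}$$

In particular $\alpha_1=1$. Let $\Lambda_m=\sum_{j\le m}k_j\alpha_ju_j$. Collecting the coefficient of each $w_j$ in (A.7) and using (A.6) gives

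$$E_mX_m=\langle rv_1\rangle\langle r\Lambda_m\rangle\,\Phi(1\cdots m).\tag{A.9}$$

Now separate the term $s=m$ in (A.8) with $j=m$, and use (A.9) for $X_{m-1}$. This gives

$$\langle rv_{m-1}\rangle\,\alpha_m=\langle rv_m\rangle\,\alpha_{m-1}+\frac{\langle v_{m-1}v_m\rangle\langle r\Lambda_{m-1}\rangle}{E_{m-1}}.\tag{A.10}$$

We claim that $E_m\alpha_m=\langle\Lambda_mv_m\rangle$. This is true for $m=1$. If it holds for $m-1$, the Schouten identity turns (A.10) into

$$E_{m-1}\alpha_m=\langle\Lambda_{m-1}v_m\rangle.\tag{A.11}$$

Adding $k_m\alpha_m=k_m\alpha_m\langle u_mv_m\rangle$ to both sides proves the claim for $m$.

For any spinor $\xi$ we have $k\,u\langle\xi v\rangle=\tfrac12(k+\vec k\cdot\vec\sigma)\xi$. Equation (A.11) therefore implies

$$\frac{\Lambda_m}{E_m}=M_m\,\frac{\Lambda_{m-1}}{E_{m-1}},\qquad\frac{\Lambda_1}{E_1}=u_1.$$

Together with the claim, this is (2.12).

The inverse Wilson line obeys $\partial_zX^{-1}=-\hat A_zX^{-1}$. Since $\Phi(m\cdots1)=(-1)^{m-1}\Phi(1\cdots m)$, comparison with (A.7) gives $X^{-1}(1\cdots m)=(-1)^mX(m\cdots1)$. The mirror image of (A.8) is thus

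$$\sum_{t\ge l}\Phi(l\cdots t)\,X^{-1}(t+1\cdots m)=\beta_l\,\frac{\langle rv_m\rangle}{\langle rv_l\rangle}\,\Phi(l\cdots m).\tag{A.12}$$

### A.3 The current

Let $e=\langle r|\vec\sigma|r\rangle=(1,i,0)$. From (A.3), $e\cdot\hat A=0$ and $e^i\hat F_{zi}=-\tfrac i2d_2^2\Phi$. In radial gauge $F_{zi}=\partial_zA_i$, so

$$E_m\;e\cdot a(1\cdots m)=\frac i2\sum_{s\le t}X_{s-1}\,(w_s+\dots+w_t)^2\,\Phi(s\cdots t)\,X^{-1}(t+1\cdots m).\tag{A.13}$$

Expand the square. In the term $w_jw_l$ with $j\le l$, the sums run independently over $s\le j$ and $t\ge l$. By (A.6), (A.8) and (A.12), they give $\rho\,\alpha_j\beta_l/(\langle rv_j\rangle\langle rv_l\rangle)$. Hence

$$E_m\;e\cdot a(1\cdots m)=2i\rho\sum_{j,l}k_jk_l\,\alpha_{\min(j,l)}\beta_{\max(j,l)}\,\langle ru_j\rangle\langle ru_l\rangle.\tag{A.14}$$

For $m=1$ this gives $e\cdot a(1)=-\sqrt2\langle ru_1\rangle^2=e\cdot\epsilon_1^+$. The field $A$ therefore has the linear term (2.5), and so it is the unique solution of (2.7).

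Since $e\cdot\langle u_j|\vec\sigma|u_l\rangle=-2\langle ru_j\rangle\langle ru_l\rangle$, (A.14) is the $e$ component of (2.11). Both sides of (2.11) are rotationally covariant, and the rotations of $e$ span $\mathbb C^3$. This proves (2.11).

### A.4 The Chern–Simons functional

The transformation $X$ is perturbatively connected to the identity, so CS may be evaluated on (A.3). The cubic term vanishes because $\hat A_2=i\hat A_1$. Dropping boundary total derivatives,

$$\mathrm{CS}=-\int d^3x\,\mathrm{Tr}\,\hat A_3\,d_2\hat A_1=-\frac18\,\partial_z\int d^3x\,\mathrm{Tr}\,(d_2\Phi)^2.\tag{A.15}$$

Let $W_s=w_1+\dots+w_s$ and $\Delta_s=\zeta_s-\zeta_{s+1}$, with cyclic labels. Then $\sum_s\Delta_s=0$, and momentum conservation gives $W_m=0$. Summing over the two places where the cyclic word is cut,

$$\mathcal C=-\frac{E_m}8\,\frac{\prod_jf_j}{\prod_j\Delta_j}\sum_{s,t}(W_s-W_t)^2\Delta_s\Delta_t=\frac{E_m}4\,\frac\rho{\langle m1\rangle}\Big(\sum_sW_s\Delta_s\Big)^2.\tag{A.16}$$

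Summation by parts gives $\sum_sW_s\Delta_s=\sum_s\zeta_sw_s$. This is minus the eigenvalue of $\tilde d_2=\partial_z+i\partial_3$ at zero total momentum, namely $E_m$. This proves (2.10).

## Appendix B The half-collinear locus

In split signature, $(p_j,\zeta_j)$ for $j=2,\dots,n$ are real coordinates. We work on the open set specified below (5.3). The argument applies to either sign of $i0$.

**Products of propagators.** Take a planar binary tree on a word $I$. For a node $Y=KL$, define the vector field $\xi_Y=\sum_{j\in K}\partial/\partial\zeta_j$. By (A.4), $\xi_Ys_Y=\langle p_Kp_L\rangle\ne0$. Also $\xi_Ys_{Y'}=0$ for every node $Y'$ strictly below $Y$ or disjoint from it.

The matrix $\xi_Ys_{Y'}$ is therefore triangular and invertible, and the differentials $ds_Y$ are linearly independent. Products of the factors $(s_Y+i0)^{-1}$ are then well defined. Their wave front sets lie in the span of the corresponding $ds_Y$ [20, Theorem 8.2.4].

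Let $\mathcal N_I$ be the span, with smooth coefficients, of such products over non-root nodes of trees on $I$. The empty product is included. No element of $\mathcal N_I$ has a multiple of $ds_I$ in its wave front set. It can therefore be multiplied by $(s_I+i0)^{-1}$ or by $\delta(s_I)$ [20, Theorem 8.2.10], and for $\nu\in\mathcal N_I$,

$$s_I\,\frac\nu{s_I+i0}=\frac{s_I\,\nu}{s_I+i0}=\nu,\qquad\delta(s_I)\,s_I\,\nu=0.\tag{B.1}$$

**Equality of the currents.** By (B.1), $\Phi(I)=\mathcal F(I)\prod_{j\in I}f_j$ solves (A.4) as a distribution. Transform it to radial gauge using (A.7). This only involves dividing by partial energies and multiplying distributions in disjoint sets of variables. The result $\tilde a$ therefore solves (2.6), and $\tilde a(I)\in(s_I+i0)^{-1}\mathcal N_I$.

Suppose that $\tilde a$ agrees on shorter words with the current $a$ defined by (2.7) with Feynman propagators. Then $N(I)$ is the same for both, and (2.6) gives $s_I\tilde a(I)=s_Ia(I)$. By (B.1), multiplication by $s_I$ is injective on $(s_I+i0)^{-1}\mathcal N_I$. Hence $\tilde a(I)=a(I)$, and by induction the two currents agree on all words.

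**The residue.** Take $I=2\cdots n$. Four-momentum conservation sets $\vec k_I=-\vec k_1$, $E_I=-k_1$ and $p_I=-p_1$, and supplies a factor $\delta(s_I)$. On its support, (2.7) gives

$$2k_1\,\epsilon_1^-\cdot N(I)=\epsilon_1^-\cdot\big(s_I\,a(I)\big).\tag{B.2}$$

The gauge transformation expresses $a(I)$ as the sum of $\hat A(I)$, a multiple of $\vec k_I$, and an element of $\mathcal N_I$. The second term drops out of (B.2) by transversality, and the third by (B.1).

By (A.3), the spatial part of $\hat A(I)$ is $\Phi(I)$ times a vector linear in $p_I$. Evaluated on $p_1$, that vector is $\epsilon_1^+/f_1$ up to a multiple of $\vec k_1$. Since $p_I=-p_1$, the right side of (B.2) equals $-s_I\Phi(I)/f_1$. Substituting this in (5.1) gives (5.3).
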